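\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\title[Abelian groups and their multiple ergodic averages]{A classification of abelian groups by their multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable abelian group. We determine the closure of the set of limits of linear multiple ergodic averages over all measure preserving actions of $G$. It is described by integrals over a finite quotient of $G$ times a connected graded nilmanifold. Two groups have the same limits if and only if they have the same finite quotients and belong to the same one of three types. We also prove a transfer principle for all finite abelian groups: up to a small error, the attainable densities of a linear pattern depend only on the small quotients of the group and on whether its exponent is large. This extends theorems of Croot and of Candela and Sisask, and shows exactly along which sequences of groups these densities converge.
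\end{abstract}
\maketitle

\section{Introduction}
The structure theory of multiple ergodic averages changes with the acting group. For $\Z$ the averages are governed by nilsystems, by the work of Host and Kra \cite{HK} and Ziegler \cite{Zi}. For $\F_p^\omega$ they are governed by phase polynomials, by the work of Bergelson, Tao and Ziegler \cite{BTZ}. For $\bigoplus_{p\in P}\F_p$ with $P$ unbounded, Shalom \cite{Sh1} used solenoids to show that phase polynomials need not suffice, and in \cite{Sh2} he developed a structure theory with finite dimensional nilpotent groups. A main purpose of such theorems is to compute limits. In this paper we determine which limits occur, for every countable abelian group.

There are three main results. The first is a structure theorem for the limits. Once an arbitrarily small error is allowed, only finite quotients of the group and connected nilmanifolds are needed. The second is a complete classification of countable abelian groups according to their limits. Besides the finite quotients there is one more invariant, which takes three values and separates, for instance, $\Q/\Z$ from $\Q$. The third is the corresponding statement for finite abelian groups, uniformly in the rank and in the torsion.

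\subsection{Patterns and their laws}
A \emph{pattern} is a list $\cL=(L_1,\dots,L_t)$ of nonzero, pairwise non-proportional linear forms in $x=(x_1,\dots,x_m)$ with integer coefficients. It is \emph{affine} if $x_1$ has coefficient $1$ in every form. Arithmetic progressions and cubes are affine patterns. Fix $s\ge1$ and let $\Delta\subset\R^s$ be the simplex of probability vectors.

\begin{defn}[Laws on finite groups]
For a finite abelian group $G$ and $f:G\to\Delta$, the \emph{law} of $f$ is
\[
\lambda(f)=\E_{x\in G^m}\ f(L_1x)\otimes\dots\otimes f(L_tx)\in(\R^s)^{\otimes t}.
\]
The set of all these laws is denoted by $\cD(G)=\cD_{\cL,s}(G)$.
\end{defn}
If $f$ takes values in the vertices of $\Delta$, then it is a colouring of $G$, and $\lambda(f)$ lists the densities of all coloured copies of $\cL$.

A bounded function on a countable abelian group \emph{has a mean} if its averages converge to the same limit along every F\o lner sequence. They then do so along every asymptotically invariant sequence of probability measures.

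\begin{defn}[Laws of systems]
Let $G$ be a countable abelian group and let $\cL$ be affine. Let $(X,\mu,(T_g)_{g\in G})$ be a $G$-system, that is, a measure preserving action on a standard probability space. For measurable $f:X\to\Delta$ the function
\[
I(x)=\int f(T_{L_1x}\omega)\otimes\dots\otimes f(T_{L_tx}\omega)\,d\mu(\omega),\qquad x\in G^m,
\]
has a mean, by the convergence theorem in \cite{ZK}. This mean is the \emph{law} $\lambda(f)$. The closure of the set of all laws of $G$-systems is denoted by $\cE(G)=\cE_{\cL,s}(G)$. We write $G\preceq G'$ if $\cE_{\cL,s}(G)\subseteq\cE_{\cL,s}(G')$ for all $s$ and all affine $\cL$.
\end{defn}
The systems need not be ergodic, so $\cE(G)$ is convex. These sets record all closed constraints on the limits of linear multiple ergodic averages, including the optimal constants in the multiple recurrence theorem.

\subsection{Graded nilmanifolds and models}
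In this paper a nilmanifold is a quotient of a connected, simply connected nilpotent Lie group by a lattice. A nilmanifold $K/\Lambda$ is \emph{graded} if its Lie algebra is a direct sum $\fk=\bigoplus_{j\ge1}\fk_j$ of rational subspaces with $[\fk_i,\fk_j]\subseteq\fk_{i+j}$. It is \emph{Carnot} if $\fk_1$ generates $\fk$.

Let $V_j\subseteq\R^t$ be the span of the vectors $((L_1u)^j,\dots,(L_tu)^j)$, $u\in\Z^m$. By polarization, $V_j$ is spanned by the coordinatewise products of $j$ vectors from $V_1$. Hence $\fk^\cL=\bigoplus_jV_j\otimes\fk_j$ is a rational subalgebra of $\fk^t$. Let $\mu^\cL$ be the Haar measure of the corresponding subnilmanifold of $(K/\Lambda)^t$.

\begin{defn}[Models]
Let $Q$ be a finite abelian group. A \emph{model over $Q$} is a continuous map $F:Q\times K/\Lambda\to\Delta$, where $K/\Lambda$ is graded. Its law is
\[
\lambda(F)=\E_{c\in Q^m}\int F(L_1c,u_1)\otimes\dots\otimes F(L_tc,u_t)\,d\mu^\cL(u).
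\]
\end{defn}

\subsection{Main results}
\begin{defn}[Type of a group]
Let $G$ be a countable abelian group. Put $\tau(G)=0$ if $G$ has bounded exponent. Put $\tau(G)=1$ if $G$ is the direct sum of a group of bounded exponent and a nonzero divisible torsion group. Put $\tau(G)=2$ otherwise.
\end{defn}

\begin{thm}[Structure theorem for the limits]\label{structure}
Let $G$ be a countable abelian group and let $\cL$ be affine. Then $\cE(G)$ is the closed convex hull of the laws of the models over finite quotients of $G$ in which $K/\Lambda$ is
\begin{enumerate}[(i)]
\item a point, if $\tau(G)=0$;
\item a Carnot nilmanifold, if $\tau(G)=1$;
\item an arbitrary graded nilmanifold, if $\tau(G)=2$.
\end{enumerate}
\end{thm}

\begin{thm}[Classification]\label{classification}
Let $G$ and $G'$ be countable abelian groups. Then $G\preceq G'$ if and only if $\tau(G)\le\tau(G')$ and every finite quotient of $G$ is isomorphic to a quotient of $G'$.
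\end{thm}

\begin{example}
The groups $\Z$, $\Z\oplus\Q$ and $\Z\oplus\Q/\Z$ have the same limits, while $\Z^2$ has strictly more. All nonzero countable divisible torsion groups have the same limits, while $\Q$ has strictly more. The free group $\Z^\omega$ and the torsion group $\bigoplus_n\Z/n\Z$ both realize every limit of every group.
\end{example}

For finite groups, Croot \cite{Cr} answered a question of Green by showing that the least density of three-term progressions in subsets of $\Z/p\Z$ of a given density converges as the prime $p$ grows. He also showed that convergence can fail along odd moduli. Candela and Sisask \cite{CS} extended the convergence to longer progressions and other patterns, for cyclic groups without small prime factors. The next result covers all finite abelian groups. We write $\exp G$ for the exponent of $G$.

\begin{thm}[Transfer principle]\label{transfer}
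For every pattern $\cL$, every $s$ and every $\varepsilon>0$ there is $M$ with the following property. Let $G,G'$ be finite abelian groups. Suppose that every quotient of $G$ of order at most $M$ is a quotient of $G'$, and that $\exp G'\ge\min(\exp G,M)$. Then $\cD(G)$ lies in the $\varepsilon$-neighbourhood of $\cD(G')$. The same holds if only colourings are allowed on both groups.
\end{thm}

\begin{cor}[Convergent sequences of groups]\label{convergence}
Let $G_n$ be finite abelian groups. The sets $\cD_{\cL,s}(G_n)$ converge in the Hausdorff metric for all $\cL$ and $s$ if and only if both of the following hold.
\begin{enumerate}[(a)]
\item Each finite abelian group is a quotient of $G_n$ either for all large $n$ or for only finitely many $n$.
\item The exponent of $G_n$ is eventually constant or tends to infinity.
\end{enumerate}
\end{cor}

Countable groups obey a similar principle.

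\begin{cor}[Only small quotients matter]\label{small}
For every affine $\cL$, every $s$ and every $\varepsilon>0$ there is $M$ with the following property. Let $G,G'$ be countable abelian groups such that every quotient of $G$ of order at most $M$ is a quotient of $G'$. Suppose that $\tau(G')=2$, or that $G'$ has a finite quotient of exponent at least $M$. Then $\cE(G)$ lies in the $\varepsilon$-neighbourhood of $\cE(G')$.
\end{cor}

Thus, for unbounded $P$, the set $\cE(\bigoplus_{p\in P}\F_p)$ is determined up to $\varepsilon$ by the multiplicities of finitely many primes. Also $\cE(\F_p^\omega)\to\cE(\Q)$ as $p\to\infty$.

The proofs give no effective value of $M$. They concern one action and integer coefficients, and do not cover several commuting actions.

\subsection{Overview of the structure of the paper}
Section \ref{sec:standard} reduces the finite problem to groups of bounded rank. There we can use the inverse theorem from the recent preprint of Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS2}.

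The plan of regularizing a function and rebuilding its nilsequence with a new period is due to Candela and Sisask \cite{CS}. Limit objects for functions on abelian groups go back to Szegedy \cite{Sz}, and a nilmanifold model for primes and complexity two appears in \cite{CSz}. Our counting lemma is a graded variant of that of Altman \cite{Al}.

The main difficulty for general groups is torsion. Factoring a nilsequence produces a finite group, and this group need not be a quotient of the group we started with. Section \ref{sec:finite} removes its unwanted part by factoring twice, and proves Theorem \ref{transfer}. Section \ref{sec:countable} reduces countable groups to finite ones. Section \ref{sec:divisible} treats divisible torsion groups. There we show that a periodic nilsequence becomes linear on the cosets of a small subgroup, and we pass to a limit of its frequency in a profinite group. Sections \ref{sec:finish} and \ref{sec:separate} complete the proofs. The facts about nilmanifolds are proved in Appendix \ref{app}, which can be read first.

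\section{Standard reductions}\label{sec:standard}
From now on $\cL$ and $s$ are fixed, and all constants may depend on them. We use two consequences of the existence of means. Pulling an action back along a surjective homomorphism does not change its laws. If $G$ is an increasing union of subgroups, then the laws of the restricted actions converge to the law of the whole action, by a diagonal choice of F\o lner sets.

A finite summand can be absorbed in the range of the function. Let $A$ be a finite abelian group, let $B$ act on $X$, and let $f=(f_a)_{a\in A}:X\to\Delta^A$. We define $\lambda(f)$ as the mean over $x\in B^m$ of
\begin{equation}\label{vector}
I(x)=\E_{a\in A^m}\int\bigotimes_{i}f_{L_ia}(T_{L_ix}\omega)\,d\mu(\omega).
\end{equation}
Every law of an $(A\oplus B)$-system has this form, with $f_a=f\circ T_a$. The advantage is that $\mu$ can now be decomposed into ergodic components for $B$.

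The next lemma uses a random homomorphism, in the spirit of \cite{TZ}.

\begin{lem}[Reduction to bounded rank]\label{sampling}
For every $\varepsilon>0$ there is $r$ such that the following holds. For every finite abelian $G$ and $f:G\to\Delta$ there is a subgroup $G_0$ of rank at most $r$ with $\|\lambda(f|_{G_0})-\lambda(f)\|\le\varepsilon$.
\end{lem}
\begin{proof}
Let $e=\exp G$ and $B=(\Z/e\Z)^r$, and choose $\phi\in\operatorname{Hom}(B,G)$ uniformly. Suppose that the $2m$ entries of $x,x'\in B^m$ are linearly independent modulo each prime dividing $e$. Then $(\phi x,\phi x')$ is uniform in $G^{2m}$. The proportion of the other pairs is at most $\sum_pp^{2m-r}$, so
\[
\E_\phi\|\lambda(f\circ\phi)-\lambda(f)\|^2=O\Big(\sum_pp^{2m-r}\Big).
\]
This tends to $0$ as $r\to\infty$. Take $G_0=\phi(B)$ for a suitable $\phi$.
\end{proof}
Recall that a subgroup of a finite abelian group is isomorphic to a quotient of it.

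\begin{lem}[Generalized von Neumann inequality]\label{gvn}
There is $k$, and for each $r$ a constant $C$, such that on every finite abelian group of rank at most $r$, and for $|f_i|\le1$,
\[
\Big|\E_x\prod_if_i(L_ix)\Big|\le C\min_i\|f_i\|_{U^k}.
\]
\end{lem}
\begin{proof}
By adding forms in new variables we may assume $k:=t-1\ge2$. We bound the average in terms of $f_1$. For $i\ge2$ choose $u_i\in\Z^m$ with $L_iu_i=0$ and $d_i:=L_1u_i\ne0$. Let $d_1$ be the greatest common divisor of the coefficients of $L_1$. Replace $x$ by $x+\sum_{i\ge2}u_iz_i$ with $z_i\in G$, and apply the Cauchy--Schwarz inequality in each $z_i$. The $2^k$-th power of the average is then at most
\[
[G:d_1G]\ \E_{y\in G}\E_{h_i\in d_iG}\ \partial_{h_2}\cdots\partial_{h_t}f_1(y),
\]
where $\partial_h$ is the multiplicative derivative. Expand the conditions $h_i\in d_iG$ in characters. This gives $\prod_{i\ge2}[G:d_iG]$ Gowers inner products of modulations of $f_1$, each of size at most $\|f_1\|_{U^k}^{2^k}$. Finally $[G:d_iG]\le|d_i|^r$.
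\end{proof}

Let $G$ be a finite quotient of $\Z^r$. A \emph{nilsequence on $G$} is a function $x\mapsto F(g(x)\Gamma)$, where $H/\Gamma$ is a nilmanifold, $\log g:\Z^r\to\fh$ is a polynomial, and the coset $g(x)\Gamma$ depends only on the image of $x$ in $G$. A family of nilsequences has \emph{bounded complexity} if $H/\Gamma$ is fixed, and the degrees of $\log g$ and the Lipschitz norms of $F$ are bounded.

\begin{thm}[Inverse theorem in bounded rank {\cite{CGS2}}]\label{inverse}
Let $k,r\in\mathbb N$ and $\delta>0$. There is $\eta>0$ such that the following holds. If $G$ is a finite abelian group of rank at most $r$, $|f|\le1$ and $\|f\|_{U^k(G)}\ge\delta$, then $|\langle f,\psi\rangle|\ge\eta$ for a nilsequence $\psi$ on $G$ with $|\psi|\le 1$ and with complexity bounded in terms of $k,r,\delta$.
\end{thm}
In \cite{CGS2} this is stated with polynomial maps from $G$ to one of finitely many nilmanifolds. We have taken the product of these nilmanifolds, and lifted the induced map on $\Z^r$ to the Lie group (see \cite{CGS1} for such lifts). The two consequences below follow by familiar arguments; compare \cite{Go}.

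\begin{lem}[Approximation by nilsequences]\label{regularity}
Let $G$ have rank at most $r$, and let $\delta>0$.
\begin{enumerate}[(i)]
\item For every $f:G\to\Delta$ there is a nilsequence $f':G\to\Delta$, of complexity bounded in terms of $k,r,\delta$, such that each coordinate of $f-f'$ has $U^k$ norm at most $\delta$.
\item Suppose that $u:G\to\R$ satisfies $|\langle u,\varphi\rangle|\le R\|\varphi\|_{U^k}$ for all $\varphi$. Then $u$ is within $2\delta$ in $L^1$ of a nilsequence of complexity bounded in terms of $k,r,\delta,R$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Start with a constant $f'$. Suppose that a coordinate of $f-f'$ has norm greater than $\delta$. It then has inner product at least $\eta$ with a real nilsequence $\psi$, $|\psi|\le1$. Add $\eta\psi$ to this coordinate of $f'$ and project to the nearest point of $\Delta$. This lowers $\|f-f'\|_2^2$ by at least $\eta^2$, so the process stops after a bounded number of steps.

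(ii) Apply Theorem \ref{inverse} with $\delta/R$. Let $\mathcal N$ consist of the real parts of the unimodular multiples of the resulting nilsequences. If $u$ is not within $\delta$ of $(R/\eta)\operatorname{conv}\mathcal N$ in $L^1$, there is a real $\varphi$ with $|\varphi|\le1$ and
\[
\langle u,\varphi\rangle>\delta+(R/\eta)\sup_{\psi\in\mathcal N}\langle\psi,\varphi\rangle.
\]
Then $\|\varphi\|_{U^k}>\delta/R$. So the supremum is at least $\eta$ and $\langle u,\varphi\rangle>R$, which is impossible. Now replace the convex combination by the average of $O((R/\eta\delta)^2)$ of its terms, chosen at random.
\end{proof}

\section{Reduction to a quotient of the group}\label{sec:finite}
In this section $\cL$ need not be affine.

\begin{prop}[Models for finite groups]\label{finitemodel}
For every $\varepsilon>0$ there is $M$ such that the following holds for every finite abelian group $G$. Each element of $\cD(G)$ is within $\varepsilon$ of the law of a model over a quotient of $G$ of order at most $M$.
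\end{prop}
\begin{proof}
Suppose that $f_n:G_n\to\Delta$ is a counterexample for $M=n$. By Lemmas \ref{sampling}, \ref{gvn} and \ref{regularity}(i), at the cost of halving $\varepsilon$, we may assume that
\[
G_n=\bigoplus_{i=1}^r\Z/N_{n,i}\Z
\]
with $r$ fixed, and that the $f_n$ are nilsequences of bounded complexity. We pass to subsequences freely. It suffices to find a model $F$, over a common quotient of the $G_n$, with $\lambda(f_n)\to\lambda(F)$.

\emph{First factorization.} Apply Lemma \ref{normal} to $f_n$, viewed on $\Z^r$. It gives an integer $q$ and a model $F_1$ over $(\Z/q\Z)^r$. By Lemma \ref{counting},
\begin{equation}\label{first}
\lambda(f_n|_{\text{image of }B})\longrightarrow\lambda(F_1)
\end{equation}
for every subgroup $B\le\Z^r$ of finite index that maps onto $(\Z/q\Z)^r$. In particular $\lambda(f_n)\to\lambda(F_1)$. However, $(\Z/q\Z)^r$ need not be a quotient of $G_n$.

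\emph{Second factorization.} For each $i$ and each prime $p\mid q$, we may assume that the $p$-adic valuation of $N_{n,i}$ is constant or tends to infinity. Let $S_i$ be the set of primes $p\mid q$ of the second kind. Write $N_{n,i}=t_iN'_{n,i}$, where $t_i$ is the full contribution of the primes $p\mid q$ of the first kind. Then
\[
G_n=A\oplus G_n',\qquad A=\bigoplus_i\Z/t_i\Z,\qquad G_n'=\bigoplus_i\Z/N'_{n,i}\Z.
\]
For each $a\in A$ the map $\Z^r\to G_n$, $x\mapsto(a,x)$, lifts to an affine map $\Z^r\to\Z^r$. Therefore $x\mapsto(f_n(a,x))_{a\in A}$ is a $\Delta^A$-valued nilsequence of bounded complexity. Lemma \ref{normal} now gives an integer $q'$, a generic sequence $k_n$ and a continuous $F_2$ with
\[
f_n(a,x)=F_2(a,\ x\bmod q',\ k_n(x)\Lambda)+o(1)
\]
uniformly.

Write $q'=q_id_i$, where $q_i$ is the full contribution of the primes in $S_i$. Put $B_2=\bigoplus_id_i\Z$ and
\[
Q=A\oplus B_2/q'\Z^r\cong A\oplus\bigoplus_i\Z/q_i\Z.
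\]
For large $n$ we have $q_i\mid N'_{n,i}$, so $Q$ is a quotient of $G_n$. Let $F$ be the restriction of $F_2$ to $Q\times K/\Lambda$. By Lemma \ref{counting},
\begin{equation}\label{second}
\lambda(f_n|_{J_n})\longrightarrow\lambda(F),\qquad J_n=A\oplus(\text{image of }B_2\text{ in }G_n').
\end{equation}

We may assume that $d_i'=\gcd(d_i,N'_{n,i})$ does not depend on $n$. It is coprime to $q$: the primes in $S_i$ do not divide $d_i$, and the other prime factors of $q$ do not divide $N'_{n,i}$. Hence $B=\bigoplus_id_i'\Z$ maps onto $(\Z/q\Z)^r$, and its image in $G_n$ is $J_n$. Comparing \eqref{first} and \eqref{second} gives $\lambda(F)=\lambda(F_1)=\lim\lambda(f_n)$.
\end{proof}

\begin{prop}[Realization on finite groups]\label{finitereal}
Let $F$ be a model over $Q$. Let $G_n$ be finite abelian groups that map onto $Q$, with $\exp G_n\to\infty$. Then there are colourings $f_n$ of $G_n$ with $\lambda(f_n)\to\lambda(F)$.
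\end{prop}
\begin{proof}
Let $N_n=\exp G_n$. Choose surjections $\pi_n:G_n\to Q$ and $\chi_n:G_n\to\Z/N_n\Z$. Take $k_n$ from Lemma \ref{periodic} and put
\[
f_n(x)=F(\pi_n(x),k_n(\chi_n(x))\Lambda).
\]
Given $\pi_n(x)$, the element $\chi_n(x)$ is uniform on a coset of a subgroup whose index divides $|Q|$. So Lemma \ref{counting} gives $\lambda(f_n)\to\lambda(F)$.

Now colour the points $x\in G_n$ independently, with distributions $f_n(x)$. A fixed nonzero integer form vanishes with probability $O(1/N_n)$. Hence the law of the random colouring has expectation $\lambda(f_n)+o(1)$ and variance $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Take $M_0$ from Proposition \ref{finitemodel} for $\varepsilon/3$. For each $Q$ of order at most $M_0$, choose a finite $\varepsilon/3$-net in the bounded set of laws of models over $Q$. By Proposition \ref{finitereal} there is $M_1$ such that each member of this net is within $\varepsilon/3$ of the law of a colouring, on any group that maps onto $Q$ and has exponent at least $M_1$. Take $r$ from Lemma \ref{sampling} and let $M=\max(M_0,M_1^r)$.

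If $\exp G'\ge M_1$, the conclusion follows from these choices. Otherwise the hypothesis gives $\exp G\le\exp G'<M_1$. The subgroup $G_0$ in Lemma \ref{sampling} then has order at most $M$, so it is a quotient of $G'$. Pull $f|_{G_0}$ back to $G'$. This preserves its law, and it takes colourings to colourings.
\end{proof}

\section{Reduction of countable groups to finite groups}\label{sec:countable}
In this section and the next two, $\cL$ is affine.

\begin{prop}\label{upper}
For every countable abelian group $G$, the set $\cE(G)$ lies in the closed convex hull of the laws of models over finite quotients of $G$.
\end{prop}
\begin{proof}
Fix $\varepsilon>0$ and take $M$ from Proposition \ref{finitemodel}. Call a finite abelian group \emph{admissible} if each of its quotients of order at most $M$ is a quotient of $G$. Let $\mathcal K$ be the closed convex hull of the laws of models over admissible groups.

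If $Q$ is admissible, so is $Q\times\Z/\ell\Z$ for every prime $\ell>M$. By Propositions \ref{finitereal} and \ref{finitemodel}, the law of a model over $Q$ is therefore within $2\varepsilon$ of the law of a model over a quotient of $G$. So it suffices to show that the law $\lambda$ of any $G$-system lies in $\mathcal K$.

\emph{Step 1: the small cyclic summands.} We use standard facts about pure and basic subgroups \cite{Fu}. A pure subgroup of bounded exponent is a direct summand. For each prime power $p^j\le M$ in turn, split off a maximal pure direct sum of copies of $\Z/p^j\Z$. This gives $G=A\oplus G'$, where $A$ is a direct sum of finite cyclic groups and $G'$ has no nontrivial cyclic summand of order at most $M$. By exhaustion we may assume that $A$ is finite.

For $p^j\le M$ the group $G'/p^jG'$ is a free $\Z/p^j\Z$-module of rank $\rho_p=\dim G'/pG'$. Consequently
\begin{equation}\label{admissible}
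A\oplus Q'\text{ is admissible if }\dim Q'/pQ'\le\rho_p\text{ for all primes }p\le M.
\end{equation}
Let $S$ be the set of primes $p\le M$ with $\rho_p<\infty$. We regard $\lambda$ as the law of a function $f:X\to\Delta^A$ on a $G'$-system, with $I$ as in \eqref{vector}.

\emph{Step 2: passing to a finitely generated group.} Choose a homomorphism $\phi:\bigoplus_{p\in S}\Z^{\rho_p}\to G'$ whose $p$-th block maps onto $G'/pG'$. For large $r$ put
\[
B=\bigoplus_{p\in S}\Z^{\rho_p}\oplus\Z^r,\qquad \phi_y(z,w)=\phi(z)+\sum_{i=1}^rw_iy_i\quad(y\in G'^r).
\]
Let $y$ be uniform in the $N$-th set of a F\o lner sequence of $G'^r$, and let $\omega$ have distribution $\mu$. Let $\nu$ be a weak limit point, as $N\to\infty$, of the distributions of $(f(T_{\phi_y(b)}\omega))_{b\in B}$. This is a shift invariant measure on $(\Delta^A)^B$. Let $I_\nu$ be the function \eqref{vector} for its coordinate at $0$.

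For $j\ge1$ let $q=\prod_{p\in S}p^j$, and put
\[
B_j=\bigoplus_{p\in S}(q/p^j)\Z^{\rho_p}\oplus q\Z^r.
\]
Let $\lambda_j(\nu)$ be the mean of $I_\nu$ over $B_j^m$.

Consider $(z,qw)\in B_j^m$ such that the $m$ entries of $w$ extend to a basis of $\Z^r$. The map $G'^r\to G'^m$ defined by $w$ is onto, so it sends F\o lner averages to asymptotically invariant measures. Hence $I_\nu(z,qw)$ is the mean of $I$ over the coset $\phi(z)+qG'^m$. This mean exists by \cite{ZK}. The first summand of $B_j$ maps onto the finite group $G'/qG'$, so averaging over $z$ gives $\lambda$. The set of such $w$ has density $\prod_{i=r-m+1}^r\zeta(i)^{-1}$ along centred cubes \cite{MRW}. Therefore
\[
\sup_j\|\lambda_j(\nu)-\lambda\|\longrightarrow0\qquad(r\to\infty).
\]
It remains to show, for fixed $r$, that $\operatorname{dist}(\lambda_j(\nu),\mathcal K)\to0$ as $j\to\infty$. By convexity and dominated convergence we may assume that $\nu$ is ergodic.

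\emph{Step 3: passing to a nilsystem.} The group $B$ is isomorphic to some $\Z^d$. We use the Host--Kra theorem for ergodic $\Z^d$-actions, due to Griesmer \cite{Gr}: each Host--Kra factor is an inverse limit of ergodic nilsystems. One such factor is characteristic for all the means $\lambda_j$, because the subgroups that arise in the argument of Lemma \ref{gvn} have finite index in $B$. So, with an error that is arbitrarily small and uniform in $j$, we may replace our function by a continuous $\Delta^A$-valued function on an ergodic nilsystem.

This system is uniquely ergodic, so the integral in \eqref{vector} is an average along one orbit. The values along the orbit have the form $F_0(g(x)\Gamma)$, with $g$ polynomial in a connected, simply connected group \cite{Le}. Apply Lemma \ref{normal} to the constant sequence $g_n=g$. It gives $q'$ and a continuous map $F:A\times B/q'B\times K/\Lambda\to\Delta$.

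Let $Q_j$ be the image of $B_j$ in $B/q'B$. The orbit average makes the first variable range over $B$, while the others range over $B_j$. By Theorem \ref{equi}(a) and Lemma \ref{counting},
\[
\lambda_j=\E_{c_0\in B/q'B}\ \lambda(F_{c_0}),\qquad F_{c_0}(a,c,u)=F(a,c_0+c,u),
\]
where each $F_{c_0}$ is a model over $A\oplus Q_j$. For large $j$ and $p\in S$, the $p$-part of $Q_j$ is generated by the image of the $p$-th block alone. So $A\oplus Q_j$ is admissible by \eqref{admissible}, and $\lambda_j\in\mathcal K$.
\end{proof}

\section{The divisible torsion case}\label{sec:divisible}

\begin{prop}\label{carnot}
If $\tau(G)=1$, then $\cE(G)$ lies in the closed convex hull of the laws of Carnot models over finite quotients of $G$.
\end{prop}
\begin{proof}
A divisible torsion group is a direct sum of Pr\"ufer groups $\Z(p^\infty)$. A finite sum of these is a quotient of some $(\Q/\Z)^r$. By exhaustion, pulling back and ergodic decomposition, it is enough to treat a function $f:X\to\Delta^A$ on an ergodic system for $D=(\Q/\Z)^r$, where $A$ is a finite summand of $G$.

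Let $D_n\cong(\Z/n!\Z)^r$ be the $n!$-torsion subgroup of $D$. Let $\lambda_n$ be the average of \eqref{vector} over $D_n^m$, so that $\lambda_n\to\lambda(f)$.

\emph{Step 1: approximation in $L^1$.} Apply Lemma \ref{gvn} on the $D_n$-orbits and let $n\to\infty$. This shows that we may replace $f$ by its conditional expectation on the Host--Kra factor associated with the $U^k$ seminorm. The span of the dual functions is dense in $L^1$ of this factor (see \cite{HK}; this is a Hahn--Banach argument, valid for any group). The dual function of a real $h$ with $|h|\le1$ is the $L^2$ limit of
\[
\E_{y\in D_N^k}\prod_{\epsilon\in\{0,1\}^k\setminus\{0\}}h\circ T_{\epsilon\cdot y}.
\]
On each $D_N$-orbit this expression satisfies the hypothesis of Lemma \ref{regularity}(ii) with $R=1$.

Fix $\delta>0$. Apply that lemma to each coordinate and project to $\Delta^A$. For all large $N$ we obtain nilsequences $f_{N,\omega}:D_N\to\Delta^A$, of complexity bounded independently of $N$ and $\omega$, such that
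\[
\int\E_{x\in D_N}\|f(T_x\omega)-f_{N,\omega}(x)\|\,d\mu(\omega)\le\delta.
\]
For each $N$ we may choose them from a finite net, so the choice is measurable. Since $\cL$ is affine, for every $n\le N$ the vector $\lambda_n$ is within $O(\delta)$ of the average, over $\omega$ and $x_0\in D_N$, of the law of $f_{N,\omega}(x_0+\cdot)$ on $D_n$.

\emph{Step 2: a limit of frequencies.} Let $N$ be large in terms of $n$. By Lemma \ref{linear}, each of these restrictions has the form
\begin{equation}\label{orbit}
z\longmapsto F\big(b\exp(v(z)/n!)\Gamma\big),\qquad z\in\Z^r.
\end{equation}
Here $F$ and $b$ lie in fixed compact sets, $v(z)=\sum z_iv_i$ with $v_i\in C^{-1}\fh_\Z$, and the triple $(F,b,v)$ does not depend on $n$.

By the Baker--Campbell--Hausdorff formula, \eqref{orbit} depends on $v$ only modulo an integer determined by $n$. So it makes sense for $v_i$ in the compact group $C^{-1}\fh_\Z\otimes\widehat\Z$. Its law $\Theta_n(F,b,v)$ is a continuous function on the resulting compact space of triples. Let $\sigma$ be a weak limit point of the distributions of the triple as $N\to\infty$. Then
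\begin{equation}\label{mixture}
\lambda_n=\int\Theta_n\,d\sigma+O(\delta)\qquad\text{for every }n.
\end{equation}

\emph{Step 3: a fixed frequency gives a Carnot model.} Fix a triple. Let $W\subseteq\fh$ be the common kernel of the rational functionals that vanish on $v_1,\dots,v_r$. Then $v_i\in C^{-1}(W\cap\fh_\Z)\otimes\widehat\Z$. For each $n$ choose $v_i^{(n)}\in C^{-1}(W\cap\fh_\Z)$ congruent to $v_i$ modulo a multiple of $n!$ so large that \eqref{orbit} is unchanged.

Let $\theta$ be a formal variable, and let $\fk$ be the subalgebra of $\theta\fh[\theta]$ generated by $\fk_1=\theta W$. It is Carnot. Setting $\theta=1$ gives a rational homomorphism $K\to H$, and we choose a lattice $\Lambda\le K$ that it maps into $\Gamma$. Thus \eqref{orbit} is a fixed continuous function of $k_n(z)\Lambda$, where
\[
k_n(z)=\exp(\theta v^{(n)}(z)/n!).
\]

This sequence is generic. Indeed, let $\xi\ne0$ be a rational functional on $W$. By the definition of $W$, $\xi(v_i)\neq0$ for some $i$. If $\xi(v_i^{(n)})/n!$ had bounded denominator for infinitely many $n$, then a fixed nonzero integer multiple of $\xi(v_i)$ would lie in $\bigcap_nn!\widehat\Z=\{0\}$. This is impossible.

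By Lemma \ref{counting}, $\Theta_n(F,b,v)$ converges to the law of a Carnot model over $A$. Let $n\to\infty$ in \eqref{mixture}, and then let $\delta\to0$.
\end{proof}

\section{Finishing the proof of Theorem \ref{structure}}\label{sec:finish}
\begin{proof}[Proof of Theorem \ref{structure}]
If $\tau(G)=0$, then $G$ is an increasing union of finite direct summands. A law of an action of such a summand is an average of laws of functions on it. Conversely, each finite quotient of $G$ is a $G$-system. This proves (i).

In the other cases, Propositions \ref{upper} and \ref{carnot} give one inclusion. For the other, let $F$ be a model of the stated kind over a finite quotient $Q$ of $G$. We show that $\lambda(F)\in\cE(G)$. We use Furstenberg's correspondence principle. A function $f:G\to\Delta$ and a F\o lner sequence give a system in which $I(x)$ is the limit, along a subsequence, of the averages over $g$ of $\bigotimes_if(g+L_ix)$.

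\textbf{Case I:} $\tau(G)=1$. Then $G$ maps onto $Q\times\Z(p^\infty)$ for some $p$, and we may assume equality. Let $\fk_\Z$ be the lattice spanned by $\log\Lambda$. Choose $v\in E(\fk_1\cap\fk_\Z)\otimes\Z_p$ on which no nonzero rational functional of $\fk_1$ vanishes, where $E$ is a sufficiently divisible integer. Approximate $v$ by $v^{(n)}\in E(\fk_1\cap\fk_\Z)$ to sufficiently high $p$-adic precision. By the Baker--Campbell--Hausdorff formula,
\[
\kappa(z/p^n\bmod1)=\exp(zv^{(n)}/p^n)\Lambda
\]
is a well-defined map on $\Z(p^\infty)$. Put $f(c,x)=F(c,\kappa(x))$.

The law of the resulting system is a limit of averages in which $x_1$ ranges over $p^{-N}\Z/\Z$ and the other variables range over $p^{-n}\Z/\Z$, where $N=N(n)\ge n\to\infty$. The $Q$-coordinates are uniform and independent of these. Since $\fk$ is Carnot, a nonzero horizontal functional of $\fk^\cL$ is nonzero on $V_1\otimes\fk_1$. On the vector $((L_ix)v^{(N)})_i$ it gives a linear form in $x$. In integer coordinates, one coefficient of this form is $\xi(v^{(N)})/p^n$ or $\xi(v^{(N)})/p^N$, for a fixed rational $\xi\ne0$. Its denominator tends to infinity because $\xi(v)\neq0$. By Theorem \ref{equi}(c) the limit is $\lambda(F)$.

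\textbf{Case II:} the finite quotients of $G$ have unbounded exponent. Choose finite quotients that map onto $Q$ and whose exponents tend to infinity, and apply Proposition \ref{finitereal}.

\textbf{Case III:} $\tau(G)=2$, and all finite quotients have exponent dividing some $e$. Each $G/qG$ is a direct sum of cyclic groups, so it is annihilated by $e$. Hence $eG$ is divisible, and $G\cong G/eG\oplus eG$. As $\tau(G)=2$, the group $eG$ is not torsion. So $G$ maps onto $Q\times\Q$, and we may assume equality.

Choose $\alpha_j\in\fk_j$ such that $\xi(\alpha_j)\notin\Q$ for every nonzero rational functional $\xi$ on $\fk_j$. Put $k(x)=\exp(\sum_jx^j\alpha_j)$ and $f(c,x)=F(c,k(x)\Lambda)$. As in the proof of Lemma \ref{counting}, each nonzero horizontal functional of $\fk^\cL$ takes $(\log k(L_ix))_i$ to a polynomial with an irrational coefficient of top degree. Translating $x$ does not change this coefficient. By Theorem \ref{equi}(b), the tuple $(k(L_ix)\Lambda)_i$ equidistributes for $\mu^\cL$ on $y+\{1,\dots,R\}^m$ as $R\to\infty$, uniformly in $y\in\Q^m$. Thus $\bigotimes_if(L_ix)$ has mean $\lambda(F)$ on $G^m$. This is then the law of the resulting system.
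\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
By Proposition \ref{upper} and convexity, it suffices to approximate the law of a model over a finite quotient $Q$ of $G$. This law is close to $\cD(Q\times\Z/\ell\Z)$ for a large prime $\ell>M$. Every quotient of $Q\times\Z/\ell\Z$ of order at most $M$ is a quotient of $G'$.

If $\tau(G')=2$, apply Proposition \ref{finitemodel} and Theorem \ref{structure}. In the other case, $G'$ has a single finite quotient that has exponent at least $M$ and maps onto all these small groups. Apply Theorem \ref{transfer} to it.
\end{proof}

\section{Systems that separate the groups}\label{sec:separate}
We now recover the invariants from the laws. For $f:X\to\Delta$ and complex numbers $|z_c|\le1$, the law of $f$ determines the corresponding averages of $\varphi=\sum_cz_cf_c$. Every function bounded by $1$ can be approximated uniformly in this form, if $s$ is large.

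\begin{lem}[Detecting a quotient]\label{detect}
For each finite abelian $Q$ there is $\delta>0$ such that the following holds for the pattern $(x,x+y,x+z,x+y+z)$. If a $G$-system has a law within $\delta$ of that of the identity colouring of $Q$, then $Q$ is a quotient of $G$.
\end{lem}
\begin{proof}
For $\chi\in\widehat Q$ put $\varphi_\chi=\sum_{c\in Q}\chi(c)f_c$. Here $o(1)$ refers to $\delta\to0$. On some ergodic component we have $\|\varphi_\chi\|_{U^2}=1-o(1)$ for all $\chi$, and $\int\varphi_\chi=o(1)$ for $\chi\ne1$.

The fourth power of the $U^2$ seminorm is the sum of the fourth powers of the moduli of the coefficients along the eigenfunctions. So $\varphi_\chi$ is within $o(1)$ in $L^2$ of a unimodular eigenfunction, with some eigenvalue $\beta_\chi\in\widehat G$. Also $\sum_cf_c^2=\E_\chi|\varphi_\chi|^2$, so $f$ is close to a colouring. Hence $\varphi_\chi\varphi_{\chi'}=\varphi_{\chi\chi'}+o(1)$ in $L^2$. Eigenfunctions with different eigenvalues are orthogonal, so $\chi\mapsto\beta_\chi$ is an injective homomorphism. Its dual maps $G$ onto $Q$.
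\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
The conditions are sufficient by Theorem \ref{structure}. Conversely, let $G\preceq G'$. The condition on quotients follows from Lemma \ref{detect}.

Suppose that $j:=\tau(G')+1\le\tau(G)$. Write $G'=A\oplus D$, where $eA=0$ and $D$ is a divisible torsion group, possibly zero. Use the pattern
\[
\big(x+e(\epsilon\cdot y)\big)_{\epsilon\in\{0,1\}^{j+1}}.
\]
Its laws determine the $U^j$ and $U^{j+1}$ seminorms along the subgroup of $e$-th multiples.

Take $K/\Lambda=\R/\Z$ with $\fk=\fk_j$, and the function $u\mapsto e^{2\pi iu}$. Its $(j+1)$-dimensional cube average is $1$, and its $j$-dimensional cube average is $0$. This nilmanifold is Carnot when $j=1$, so Theorem \ref{structure} applies to it for $G$. Since $G\preceq G'$, there are $G'$-systems and functions $|\varphi|\le1$ such that, along $eG'=D$,
\begin{equation}\label{gap}
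\|\varphi\|_{U^{j+1}}=1-o(1),\qquad\|\varphi\|_{U^j}=o(1).
\end{equation}

If $j=1$, then $D=0$. The two cube averages are $\int|\varphi|^4$ and $\int|\varphi|^2$, and the first is at most the second. This contradicts \eqref{gap}.

Let $j=2$. Let $D_0\le D$ be finite, of exponent $e_0$. Choose a large finite subgroup $D_1\le D$ with $D_0\le e_0D_1$. Eisner and Tao \cite{ET} proved that a function bounded by $1$ with $U^3$ norm $1-o(1)$ is within $o(1)$ in $L^1$ of a quadratic phase, uniformly in the group. This applies to $\varphi$ on most $D_1$-orbits. Every bilinear form on $D_1$ vanishes on $D_0\times D_0$, so such a phase is linear on each coset of $D_0$. The $2$-dimensional cube average of $\varphi$ along $D_0$ is therefore $1-o(1)$, uniformly in $D_0$. Letting $D_0$ increase to $D$ contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convergence}]
If (a) and (b) hold, the sets $\cD(G_n)$ form a Cauchy sequence by Theorem \ref{transfer}. If (a) fails, Lemma \ref{detect} shows that they do not converge for some $\cL$ and $s$.

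Suppose that (a) holds and (b) fails. Then one subsequence has constant exponent $e$, and another has exponent tending to infinity. Characters of large order on the second subsequence satisfy \eqref{gap} with $j=1$, along $eG_n$. As above, no functions on the first subsequence do.
\end{proof}

\appendix
\section{Some results about nilmanifolds}\label{app}
For a nilmanifold $H/\Gamma$ let $\fh_\Z$ be the lattice spanned by $\log\Gamma$. It is invariant under $\operatorname{Ad}\Gamma$. A map $g$ into $H$ is \emph{polynomial} if $\log g$ is. A family of polynomials has \emph{bounded denominators} if all coefficients lie in $q^{-1}\fh_\Z$ for one integer $q$.

We use the following standard facts; see \cite{CG} for the first two.
\begin{itemize}
\item For sufficiently divisible $E$ we have $\exp(E\fh_\Z)\subseteq\Gamma$.
\item The set $\exp(q^{-1}\fh_\Z)$ meets finitely many cosets of $\Gamma$.
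\item If $w$ is a polynomial of bounded degree, the solution of $g^{-1}g'=w$, $g(0)=1$, is polynomial. By the Magnus expansion, $\log g(1)-\int_0^1w$ is a fixed rational combination of iterated brackets of the coefficients of $w$.
\end{itemize}
A \emph{horizontal functional} is a rational functional on $\fh$ that vanishes on $[\fh,\fh]$.

\begin{thm}[Equidistribution]\label{equi}
Fix $H/\Gamma$ and consider polynomials $g:\Z^d\to H$ of bounded degree.
\begin{enumerate}[(a)]
\item (Leibman \cite{Le}) The sequence $g(x)\Gamma$ has a limiting distribution, the same along all F\o lner sequences.
\item (Green and Tao \cite[Theorem 8.6]{GT}) For each $\delta>0$ there are $C$ and a finite set of nonzero horizontal functionals with the following property. If $g(x)\Gamma$ is not $\delta$-equidistributed on $\{1,\dots,R\}^d$, then for some $\eta$ in this set every non-constant coefficient of $\eta(\log g)$ is within $C/R$ of an integer.
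\item Suppose that for each nonzero horizontal $\eta$, and all large $n$, the polynomial $\eta(\log g_n)$ has a non-integer non-constant coefficient. Then the limiting distributions of $g_n(x)\Gamma$ converge to Haar measure.
\end{enumerate}
\end{thm}
Part (c) follows from (a) and (b) by letting $R\to\infty$.

\begin{defn}[Generic sequences]
Let $K/\Lambda$ be graded. A map $k:\Z^r\to K$ is \emph{homogeneous} if $\log k=\sum_jv_j$, where $v_j$ is a homogeneous polynomial of degree $j$ with values in $\fk_j$. Such maps form a group. A sequence $k_n=\exp(\sum_jv_{n,j})$ of homogeneous maps is \emph{generic} if the following holds. For every $j$, every $q$, and every nonzero rational functional $\xi$ on $\fk_j$ that vanishes on $\fk_j\cap[\fk,\fk]$, we have $\xi(v_{n,j})\notin q^{-1}\Z[x]$ for all large $n$.
\end{defn}

\begin{lem}[Counting lemma]\label{counting}
Let $k_n:\Z^r\to K$ be generic, and let $x$ range over a fixed coset of a subgroup of finite index in $(\Z^r)^m$. Then the limiting distribution of $(k_n(L_ix)\Lambda)_{i\le t}$ converges to $\mu^\cL$.
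\end{lem}
\begin{proof}
By the description of $V_j$ through products, $(v_{n,j}(L_ix))_i\in V_j\otimes\fk_j$. So the tuple lies in $\exp\fk^\cL$. The same description gives
\[
[\fk^\cL,\fk^\cL]=\bigoplus_jV_j\otimes(\fk_j\cap[\fk,\fk]).
\]
Let $\eta\ne0$ be a horizontal functional of $\fk^\cL$. There are $j$ and $u\in\Z^m$ such that
\[
\xi(w)=\eta\big(((L_iu)^j)_i\otimes w\big)
\]
is nonzero on $\fk_j$. It vanishes on $\fk_j\cap[\fk,\fk]$.

Substitute $x=(u_1y,\dots,u_my)$ in the polynomial $\eta((\log k_n(L_ix))_i)$. The part of degree $j$ becomes $\xi(v_{n,j}(y))$. Hence, for each $q$ and all large $n$, the polynomial has a non-constant coefficient outside $q^{-1}\Z$. This property survives a fixed invertible rational affine change of variables. Now apply Theorem \ref{equi}(c).
\end{proof}

\begin{lem}[Normal form]\label{normal}
Let $g_n:\Z^r\to H$ be polynomials of bounded degree. Let $F_n$ be equicontinuous maps from $H/\Gamma$ to $\Delta^A$. After passing to a subsequence, there are an integer $q$, a graded nilmanifold $K/\Lambda$, a generic sequence $k_n$, and a continuous $F:(\Z/q\Z)^r\times K/\Lambda\to\Delta^A$ with
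\[
\sup_x\|F_n(g_n(x)\Gamma)-F(x\bmod q,\ k_n(x)\Lambda)\|\longrightarrow0.
\]
\end{lem}
\begin{proof}
Write $g_n(0)=b_n\gamma_n$, with $b_n$ bounded and $\gamma_n\in\Gamma$. Replace $g_n$ by $b_n^{-1}g_n\gamma_n^{-1}$ and $F_n$ by $F_n(b_n\,\cdot)$. We may then assume that $g_n(0)=1$ and that $F_n\to F_\infty$ uniformly.

Let $h_{n,j}$, $1\le j\le d$, be the homogeneous parts of $\log g_n$. Let $\fk^0$ be the subalgebra of $\theta\fh[\theta]$ generated by $\theta\fh,\dots,\theta^d\fh$. It is graded and finite dimensional. Setting $\theta=1$ gives a rational homomorphism $\pi:K^0\to H$. Choose a lattice $\Lambda^0$ with $\pi(\Lambda^0)\subseteq\Gamma$. The maps $k_n^0=\exp(\sum_j\theta^jh_{n,j})$ are homogeneous, and $\pi\circ k_n^0=g_n$.

Choose a graded rational subalgebra $\fk\subseteq\fk^0$ of least dimension with the following property. Along a subsequence $k_n^0=k_n\beta_n$, where both factors are homogeneous, $k_n$ takes values in $K=\exp\fk$, and the $\beta_n$ have bounded denominators.

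We claim that $k_n$ is generic. Otherwise some $\xi(v_{n,j})$ has bounded denominators along a further subsequence. Extend $\xi$ by zero to the other graded pieces; it is then a Lie algebra homomorphism $\fk\to\R$. Choose a rational $w\in\fk_j$ with $\xi(w)=1$, and let $\beta_n'=\exp(\xi(v_{n,j})w)$. Then
\[
k_n^0=(k_n\beta_n'^{-1})(\beta_n'\beta_n)
\]
is a factorization for the smaller algebra $\ker\xi$. This contradicts minimality.

The polynomial $\log(\beta_n(x)^{-1}\beta_n(x+y))$ has bounded denominators and vanishes at $y=0$. So $\beta_n(x)\Lambda^0$ is periodic modulo a fixed $q$. It takes values in a fixed finite set. Along a subsequence it therefore equals $\beta_{x\bmod q}\Lambda^0$, with rational elements $\beta_c$ that do not depend on $n$. Take
\[
\Lambda=K\cap\bigcap_c\beta_c\Lambda^0\beta_c^{-1},\qquad F(c,u\Lambda)=F_\infty(\pi(u\beta_c)\Gamma).\qedhere
\]
\end{proof}

Periodic equidistributed sequences were constructed in \cite{CS} for periods without small prime factors. A differential equation gives them for all periods.

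\begin{lem}[Generic sequences with any period]\label{periodic}
Let $K/\Lambda$ be graded and let $N_n\to\infty$. There is a generic sequence $k_n:\Z\to K$ with $k_n(x+N_n)\Lambda=k_n(x)\Lambda$ for all $x\in\Z$.
\end{lem}
\begin{proof}
Write $N=N_n$. Fix $\alpha_j\in\fk_j$ outside every rational hyperplane, and choose $a_j\in\fk_j\cap\fk_\Z$ with $a_j=\sqrt N\alpha_j+O(1)$. For a fixed, sufficiently divisible $E$, let $k_n$ solve
\[
k_n^{-1}k_n'=w,\qquad k_n(0)=1,\qquad w(x)=\frac EN\sum_jx^{j-1}a_j.
\]
Multiplication by $c^j$ on $\fk_j$ defines an automorphism of $K$ for $c\neq0$. It takes $k_n(x)$ to $k_n(cx)$, by uniqueness of solutions. So $k_n$ is homogeneous.

Modulo $[\fk,\fk]$ we have $v_{n,j}(x)=Ex^ja_j/(jN)$. For each $\xi$ as in the definition, the coefficient of $\xi(v_{n,j})$ is thus nonzero for large $n$ and tends to $0$. So $k_n$ is generic.

Finally let $x\in\Z$. The path $u\mapsto k_n(x)^{-1}k_n(x+Nu)$ has logarithmic derivative $Nw(x+Nu)$. This is a polynomial in $u$ with coefficients in $E\fk_\Z$. By the Magnus expansion the path lies in $\Lambda$ at $u=1$.
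\end{proof}

\begin{lem}[Periodic sequences are linear on small subgroups]\label{linear}
Fix $H/\Gamma$, $r$ and a bound on the degree. There are an integer $C$ and a compact set in $H$ with the following property. Let $g:\Z^r\to H$ be a polynomial with $g(x)\Gamma$ periodic modulo $N!$, and let $x_0\in\Z^r$. Then there are $b$ in the compact set and a homomorphism $v:\Z^r\to C^{-1}\fh_\Z$ such that
\[
g\Big(x_0+\frac{N!}{n!}z\Big)\Gamma=b\exp(v(z)/n!)\Gamma\qquad(z\in\Z^r)
\]
for every $n$ with $N\ge N_0(n)$. Here $N_0(n)$ does not depend on $g$ or $x_0$.
\end{lem}
\begin{proof}
Let $W_i=N!\,g^{-1}\,\partial g/\partial x_i$. For $x\in\Z^r$, the polynomial
\[
u\longmapsto\log\big(g(x)^{-1}g(x+uN!e_i)\big)
\]
has bounded degree and maps $\Z$ into $\fh_\Z$. So its derivative at $0$, which is $W_i(x)$, has bounded denominator. This holds for all $x\in\Z^r$. Hence the polynomials $W_i$ have coefficients in $C^{-1}\fh_\Z$ for a fixed $C$.

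Put $v_0(z)=\sum_iz_iW_i(x_0)$ and $R=N!/n!$. The path $u\mapsto g(x_0)^{-1}g(x_0+uRz)$ has logarithmic derivative
\[
\frac1{n!}\sum_iz_iW_i(x_0+uRz)=\frac{v_0(z)}{n!}+\frac R{n!}\,P(u),
\]
where $P$ has coefficients in $C^{-1}\fh_\Z$. Expand
\[
\log\big(\exp(-v_0(z)/n!)\,g(x_0)^{-1}g(x_0+Rz)\big)
\]
by the Magnus and Baker--Campbell--Hausdorff formulas. Every term that remains contains a coefficient of $P$, and hence a factor $R$. All denominators are bounded in terms of $n$. For $N\ge N_0(n)$ the integer $R$ is divisible enough for this group element to lie in $\Gamma$.

Thus $g(x_0+Rz)\Gamma=g(x_0)\exp(v_0(z)/n!)\Gamma$. Write $g(x_0)=b\gamma$ with $b$ in a fixed compact set and $\gamma\in\Gamma$, and take $v=\operatorname{Ad}(\gamma)v_0$.
\end{proof}

\end{document}
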